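# A short proof of the van der Waals–London law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Anapolitanos and Sigal on the interaction energy of distant atoms. It covers any number of atoms and every permutation symmetry type, gives the uniform remainder $O(R^{-7})$, and includes the converse. We compare the molecule with free atoms perturbed by a *bounded* potential of size $O(1/R)$. The law then follows from the second-order formula for a simple eigenvalue.

## 1. The theorem

Fix $M\ge2$ and positive integers $Z_1,\dots,Z_M$, and put $N=\sum Z_m$. For nuclei at $y=(y_1,\dots,y_M)$ let $R=\min_{i<j}|y_i-y_j|$ and
$$
H=\sum_{k=1}^N\Big(-\Delta_{x_k}-\sum_{m=1}^M\frac{Z_m}{|x_k-y_m|}\Big)+\sum_{k<l}\frac1{|x_k-x_l|}+\sum_{i<j}\frac{Z_iZ_j}{|y_i-y_j|}.
$$
Other values of the electron mass and charge reduce to these by a dilation.

Fix an irreducible representation $\sigma$ of the symmetric group $S_N$. Let $E(y)$ be the bottom of the spectrum of $H$ on the functions *of type* $\sigma$, that is, on the $\sigma$-isotypic subspace of $L^2(\mathbb R^{3N})$.

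A *decomposition* $a=(A_1,\dots,A_M)$ is an ordered partition of $\{1,\dots,N\}$ into possibly empty sets. It is *neutral* if $|A_m|=Z_m$ for all $m$. Given $a$, we use the coordinates $z_k=x_k-y_m$ for $k\in A_m$ and write
$$
H=H_a+I_a,\qquad H_a=\sum_m h_m,\qquad 
h_m=\sum_{k\in A_m}\Big(-\Delta_{z_k}-\frac{Z_m}{|z_k|}\Big)+\sum_{\substack{k,l\in A_m\\k<l}}\frac1{|z_k-z_l|}.
$$
In these coordinates $H_a$ does not depend on $y$. Both $H_a$ and $I_a$ are invariant under the group $S(a)=\prod_m S(A_m)$ of permutations preserving each $A_m$.

A *channel* is a pair $c=(a,\alpha)$, where $\alpha=\bigotimes_m\alpha_m$ is an irreducible representation of $S(a)$ occurring in the restriction of $\sigma$. Its energy $E_c$ is the bottom of the spectrum of $H_a$ on functions of type $\alpha$. Put
$$
E_\infty=\min_cE_c,\qquad W(y)=E(y)-E_\infty .
$$
Call $c$ *minimal* if $E_c=E_\infty$, and *neutral* if $a$ is neutral. The two conditions of [AS] are as follows.

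* **(E)** Every minimal channel is neutral.
* **(D)** If $(a,\alpha)$ has the lowest energy among neutral channels, then the ground state space of $H_a$ on functions of type $\alpha$ is a single copy of $\alpha$.

**Theorem** (Anapolitanos–Sigal).

**(a)** *Assume (D) and (E). For each minimal channel $c=(a,\alpha)$ there are constants $C^c_{ij}>0$, depending only on $(Z_i,\alpha_i)$ and $(Z_j,\alpha_j)$, such that as $R\to\infty$,*
$$
W(y)=\min_{c\ \mathrm{minimal}}\Big(-\sum_{i<j}\frac{C^c_{ij}}{|y_i-y_j|^6}\Big)+O(R^{-7}). \tag{1}
$$

**(b)** *If (E) fails, there is a configuration $y^0$ of minimal distance $1$ such that $\limsup_{R\to\infty}R\,W(Ry^0)<0$. In particular, no law of the form (1) holds.*

Throughout, implied constants depend only on $Z_1,\dots,Z_M$ and $\sigma$. The ratios of the internuclear distances are unrestricted.

Thus, under (D), the law holds if and only if (E) does. This is Theorem 1.2 of [AS]. Neutral decompositions differ only by a relabelling of the electrons, so one may fix $a$ in (1) and minimize over $\alpha$. If $\sigma$ is the sign representation there is only one $\alpha$, and we obtain Theorem 1.1 of [AS].

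## 2. Earlier proofs and what is new

Morgan and Simon [MS] proved that the interaction energy of two atoms has an asymptotic series in $1/R$. Lieb and Thirring [LT] proved a universal attractive upper bound of order $R^{-6}$. I know of two approaches to (1) for general atoms.

**The Feshbach–Schur approach.** The proof in [AS] projects onto cut-off ground states of all neutral decompositions. It proves a gap for the molecular Hamiltonian on the complement and compares the resulting resolvent with the atomic ones. It then solves a nonlinear matrix eigenvalue problem, treating symmetry with characters. Anapolitanos [A] controlled the dependence on $M$ for spinless fermions. He also gave a simpler upper bound, which uses exponentially weighted resolvent estimates. The papers [AL, ALR] extend the method for two molecules or atoms.

**The variational approach.** Barbaroux, Hartig, Hundertmark and Vugalter [BHHV] avoid the Feshbach map, and their proof is the closest to ours. They prove exponential decay of the ground states and of their first-order corrections. They localize, expand the localized state along these functions, and minimize over the coefficients. For dilations of a fixed configuration they also obtain higher-order terms, and they allow pseudo-relativistic kinetic energy.

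The special case of two hydrogen atoms is also treated in [CS, CCS].

**What is new** is the proof. We keep the interaction on the ball $|z|<R/4$ and replace it outside by a constant $-\kappa/R$. This constant absorbs both the remaining interaction and the entire localization error, so the lower bound has no error term. The resulting potential $V$ and the atomic ground state $\varphi$ satisfy
$$
\|V\|_\infty=O(R^{-1}),\qquad \|V\varphi\|=O(R^{-3}).
$$
The crude remainder $\|V\|_\infty\|V\varphi\|^2$ of second-order perturbation theory is therefore already $O(R^{-7})$.

We need no Feshbach map, no gap or resolvent estimate for the molecule, and no decay estimate for the correction to $\varphi$. There is no expansion of localized states. Using vector-valued functions turns (D) into simplicity of an eigenvalue, which removes the characters and the degenerate perturbation theory. We do not recover the refinements in [A, BHHV].

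Several ingredients are borrowed. The partition of unity is of the standard kind used in [AS], and the cancellations by Newton's theorem and by parity also appear there. Altering a potential away from one well is familiar from semiclassical analysis. The argument for (b) follows the idea in [AS] and [L].

## 3. Standard tools

### Atomic spectra

The only many-body result we quote is the classical HVZ–Zhislin theorem with permutation symmetry [ZS]. It concerns a single nucleus and is also an input to [AS].

Consider $n$ electrons and a nucleus of integer charge $Z\geq1$. For an irreducible representation $\tau$ of $S_n$, let $e(Z,\tau)$ be the bottom of the spectrum on functions of type $\tau$. For $n=0$ the Hamiltonian is $0$, acting on $\mathbb C$.

> **(Z)** For $n\ge1$, the essential spectrum on functions of type $\tau$ begins at $\min_{\tau'}e(Z,\tau')$, where $\tau'$ runs over the irreducible constituents of $\tau|_{S_{n-1}}$. If $n\le Z$, then $e(Z,\tau)$ lies strictly below this threshold.

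### Equivariant functions

Let $\rho$ be an irreducible unitary representation of $\Gamma=S_N$ or $\Gamma=S(a)$ on a space $X_\rho$. Define
$$
L^2_\rho=\{\psi\in L^2(\mathbb R^{3N};X_\rho):\ \psi(\pi x)=\rho(\pi)\psi(x)\ \text{ for all }\pi\in \Gamma\}.
$$
By Schur orthogonality, the map $\bar\xi\otimes\psi\mapsto\sqrt{\dim\rho}\,\langle\xi,\psi(\cdot)\rangle$ is unitary from $\overline{X_\rho}\otimes L^2_\rho$ onto the scalar functions of type $\bar\rho$ (see [S, §§2.6–2.7]). For these groups $\bar\rho\cong\rho$.

Hence a $\Gamma$-invariant Schrödinger operator, acting componentwise on $L^2_\rho$, has the same spectrum as on functions of type $\rho$, with multiplicities divided by $\dim\rho$.

From now on we work in $L^2_\sigma$ and $L^2_\alpha$. Condition (D) then says that the ground state in $L^2_\alpha$ is simple. Moreover,
$$
L^2_\alpha=\bigotimes_mL^2_{\alpha_m},\qquad E_c=\sum_me(Z_m,\alpha_m).
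$$

### Localization

Expectations are understood as quadratic forms on the Sobolev space $H^1$. For real, bounded, Lipschitz $f$, the product rule gives
$$
|\nabla(f\psi)|^2=\operatorname{Re}\langle\nabla(f^2\psi),\nabla\psi\rangle+|\nabla f|^2|\psi|^2 .
$$
This yields the two usual IMS identities for a Schrödinger operator $T$ (see [CFKS, §3.1]):
$$
\langle\psi,T\psi\rangle=\sum_a\Big\langle J_a\psi,\Big(T-\sum_b|\nabla J_b|^2\Big)J_a\psi\Big\rangle\qquad\text{if }\sum_aJ_a^2=1, \tag{2}
$$
$$
\langle fu,(T-\lambda)fu\rangle=\big\||\nabla f|\,u\big\|^2\qquad\text{if }Tu=\lambda u. \tag{3}
$$
Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta(t)=0$ for $t\le\frac14$ and $\eta(t)=1$ for $t\ge\frac12$. We always assume $R\ge1$.

## 4. Comparison with a bounded perturbation

For each decomposition $a$ let $\Omega_a=\{|z|<R/4\}$, where $|z|$ is the Euclidean norm in $\mathbb R^{3N}$. As subsets of $x$-space, these balls have pairwise disjoint closures. With a constant $\kappa$ to be chosen, put
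$$
V_a=\begin{cases}I_a&\text{on }\Omega_a,\\-\kappa/R&\text{elsewhere.}\end{cases}
$$
This function is $S(a)$-invariant. On $\Omega_a$ every distance occurring in $I_a$ is at least $R/2$, so
$$
\|V_a\|_\infty=O(R^{-1}). \tag{4}
$$
For a channel $c=(a,\alpha)$, let $\lambda_c(y)$ be the bottom of the spectrum of $H_a+V_a$ on $L^2_\alpha$.

**Lemma 1.** *For a suitable $\kappa$ independent of $y$,*
$$
E(y)\ge\min_c\lambda_c(y). \tag{5}
$$
*Moreover, for every channel $(a,\alpha)$ and every nonzero $v\in L^2_\alpha\cap H^1$ vanishing outside $\Omega_a$,*
$$
E(y)\le\frac{\langle v,(H_a+V_a)v\rangle}{\|v\|^2}. \tag{6}
$$

*Proof.* Put
$$
F_a(x)=\prod_m\prod_{k\notin A_m}\eta\Big(\frac{|x_k-y_m|}R\Big),\qquad J_a=F_a\Big(\sum_bF_b^2\Big)^{-1/2}.
$$
Assigning each electron to a nearest nucleus gives a decomposition $b$ with $F_b(x)=1$, so $\sum_b F_b^2\ge1$. Thus $J_a$ is smooth and $S(a)$-invariant, $\sum J_a^2=1$, and $L:=\sum_b|\nabla J_b|^2=O(R^{-2})$.

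On $\Omega_a$ all $F_b$ with $b\ne a$ vanish, so $L=0$ there. Wherever $J_a\neq0$, each electron is at distance at least $R/4$ from every nucleus other than its own. Dropping the repulsive terms then gives $I_a\ge-4N^2/R$. Hence, for $\kappa$ large enough,
$$
I_a-L\ge V_a\quad\text{wherever }J_a\ne0 .
$$
For $\psi\in L^2_\sigma\cap H^1$, identity (2) now gives
$$
\langle\psi,H\psi\rangle\ge\sum_a\langle J_a\psi,(H_a+V_a)J_a\psi\rangle .
$$
Split $X_\sigma$ orthogonally into irreducible subspaces for $S(a)$. Each corresponding component of $J_a\psi$ lies in $L^2_\alpha$ for some channel $(a,\alpha)$. So the $a$-th term is at least $(\min_c\lambda_c)\|J_a\psi\|^2$, and summing proves (5).

For (6), regard $X_\alpha$ as a subspace of $X_\sigma$ and set
$$
\psi(x)=\sum_{\pi\in S_N/S(a)}\sigma(\pi)\,v(\pi^{-1}x).
$$
Since $v$ is equivariant, each summand depends only on the coset of $\pi$, and $\psi\in L^2_\sigma$. The summands are supported in the disjoint sets $\overline{\Omega_{\pi a}}$. Each has the same norm and the same $H$-energy as $v$. So $\psi$ and $v$ have the same Rayleigh quotient for $H$. Finally, $H=H_a+V_a$ on $\Omega_a$. ∎

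## 5. The perturbed eigenvalue

We use the textbook second-order formula in the following form.

**Lemma 2.** *Let $K$ be self-adjoint, with $K\varphi=0$, $\|\varphi\|=1$, and $K\ge\gamma>0$ on $\varphi^\perp$. Let $G=K^{-1}$ on $\varphi^\perp$ and $G\varphi=0$. Let $V$ be self-adjoint with $\|V\|\le\gamma/4$. Then $\mu=\inf\operatorname{spec}(K+V)$ has an eigenvector $\varphi+w$ with $w\perp\varphi$, and*
$$
\|w\|\le\frac2\gamma\|V\varphi\|,\qquad
\big|\mu-\langle\varphi,V\varphi\rangle+\langle V\varphi,GV\varphi\rangle\big|\le\frac4{\gamma^2}\|V\|\,\|V\varphi\|^2 .
$$

*Proof.* We have $|\mu|\le\|V\|\le\gamma/4$, while the form of $K+V$ is at least $3\gamma/4$ on $\varphi^\perp$. By the min–max principle, $\mu$ is an eigenvalue, and its eigenvector is not orthogonal to $\varphi$. Normalize it as $\varphi+w$ with $w\perp\varphi$.

Pairing the eigenvalue equation with $\varphi$, and applying $G$ to it, give respectively
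$$
\mu=\langle\varphi,V\varphi\rangle+\langle V\varphi,w\rangle,\qquad w=-GV\varphi-G(V-\mu)w .
$$
Since $\|G(V-\mu)\|\le2\|V\|/\gamma\le\frac12$, the second equation gives the bound on $w$. Substituting the second equation into the first gives the bound on $\mu$. ∎

**Lemma 3.** *Assume (D) and (E), and let $c=(a,\alpha)$ be minimal. There are constants $C_{ij}^c$ as in the Theorem such that*
$$
\lambda_c(y)=E_\infty-\sum_{i<j}\frac{C^c_{ij}}{|y_i-y_j|^6}+O(R^{-7}). \tag{7}
$$
*For large $R$, $\lambda_c(y)$ has an eigenvector $u\in L^2_\alpha$ with $\|u\|\ge1$ and $\|\mathbf 1_{|z|\ge R/8}\,u\|=O(R^{-3})$.*

*Proof.* By (E), $a$ is neutral. By (Z), each $h_m$ has an isolated lowest eigenvalue on $L^2_{\alpha_m}$. Hence $0$ is an isolated lowest eigenvalue of $K=H_a-E_\infty$ on $L^2_\alpha$. It is simple by (D), and its normalized eigenvector is a product $\varphi=\bigotimes\varphi_m$.

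By (4), Lemma 2 applies to $V=V_a$ for large $R$. The objects $\varphi$, $\gamma$ and $G$ do not depend on $y$. It remains to evaluate the terms in that lemma.

*Step 1: $|z|^3\varphi\in L^2$.* This is well known, and we include the usual Agmon-type argument. Choose $r_0$ with $\|\mathbf 1_{|z|>r_0}\varphi\|^2\le\frac12$. Let $f$ be a real, bounded, Lipschitz function of $|z|$ that vanishes for $|z|\le r_0$. By (3), the gap and Cauchy–Schwarz,
$$
\big\||\nabla f|\varphi\big\|^2\ge\gamma\big(\|f\varphi\|^2-\langle\varphi,f\varphi\rangle^2\big)\ge\tfrac\gamma2\|f\varphi\|^2 .
$$
Take $f=\min(t,\ell)^n$ with $t=(|z|-r_0)_+$, and let $\ell\to\infty$. This gives $\|t^n\varphi\|^2\le(2n^2/\gamma)\|t^{n-1}\varphi\|^2$. The cases $n=1,2,3$ prove the claim. In particular,
$$
\|\mathbf 1_{|z|\ge R/8}\,\varphi\|=O(R^{-3}). \tag{8}
$$

*Step 2: the dipole approximation.* Write $g(x)=1/|x|$ and $r_{ij}=y_i-y_j$. By neutrality,
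$$
I_a=\sum_{i<j}\sum_{k\in A_i,\,l\in A_j}\big[g(r_{ij}+z_k-z_l)-g(r_{ij}+z_k)-g(r_{ij}-z_l)+g(r_{ij})\big]. \tag{9}
$$
On $\Omega_a$ the bracket equals
$$
-\int_0^1\!\!\int_0^1z_k\cdot\nabla^2g(r_{ij}+sz_k-tz_l)\,z_l\,ds\,dt=-z_k\cdot\nabla^2g(r_{ij})\,z_l+O(|z|^3R^{-4}),
$$
where $\nabla^2g$ is the Hessian. Put $d_i=\sum_{k\in A_i}z_k$ and $n_{ij}=r_{ij}/|r_{ij}|$. The leading terms add up to
$$
U=\sum_{i<j}\frac{f_{ij}}{|r_{ij}|^3},\qquad f_{ij}=d_i\cdot d_j-3(d_i\cdot n_{ij})(d_j\cdot n_{ij}).
$$
Outside $\Omega_a$ we have $|z|\ge R/4$, so both $V$ and $U$ are $O(|z|^3R^{-4})$ there. Thus $V-U=O(|z|^3R^{-4})$ everywhere, and Step 1 gives
$$
\|(V-U)\varphi\|=O(R^{-4}),\qquad \|U\varphi\|+\|V\varphi\|=O(R^{-3}). \tag{10}
$$
In particular $\|w\|=O(R^{-3})$ in Lemma 2. Together with (8), this proves the assertion about $u=\varphi+w$.

*Step 3: the first-order term.* The group $\mathrm O(3)^M$ acts by $z_k\mapsto O_mz_k$ for $k\in A_m$. This action preserves $L^2_\alpha$ and commutes with $K$ and $G$. Since $\varphi$ is simple, each group element multiplies it by a phase. So the measure $\mathbf 1_{\Omega_a}|\varphi|^2dz$ is invariant.

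By Newton's theorem, the average of $g(p+O_iz_k)$ over $O_i$ is $g(p)$ when $|z_k|<|p|$. Taking $p=r_{ij}-z_l$ and $p=r_{ij}$ shows that each bracket in (9) averages to zero on $\Omega_a$. Therefore, by (8),
$$
\langle\varphi,V\varphi\rangle=-\frac\kappa R\,\|\mathbf 1_{|z|\ge R/4}\,\varphi\|^2=O(R^{-7}).
$$
Lemma 2, (4) and (10) now give
$$
\lambda_c-E_\infty=-\langle U\varphi,GU\varphi\rangle+O(R^{-7}). \tag{11}
$$

*Step 4: the second-order term.* Let $\Pi_m$ be the reflection $z_k\mapsto-z_k$ for $k\in A_m$. Then $\Pi_m\varphi=\pm\varphi$, and multiplication by $f_{ij}$ reverses this sign exactly when $m\in\{i,j\}$. So $\varphi$ and the vectors $f_{ij}\varphi$, $i<j$, lie in pairwise different joint eigenspaces of $\Pi_1,\dots,\Pi_M$.

These eigenspaces are orthogonal and invariant under $G$. The cross terms in (11) therefore vanish, and (7) holds with
$$
C^c_{ij}=\langle f_{ij}\varphi,Gf_{ij}\varphi\rangle .
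$$
The polynomial $f_{ij}$ is nonzero almost everywhere, so $f_{ij}\varphi$ is a nonzero vector in $\varphi^\perp$. There $G$ is positive and injective, so $C^c_{ij}>0$.

A simultaneous rotation of all the $z_k$ commutes with $G$, multiplies $\varphi$ by a phase, and rotates the vector $n_{ij}$ in $f_{ij}$. Hence $C^c_{ij}$ does not depend on $n_{ij}$.

Finally, $f_{ij}$ leaves the factors $\varphi_m$ with $m\ne i,j$ untouched. So
$$
C_{ij}^c=\Big\langle f_{ij}\,\varphi_i\otimes\varphi_j,\ \big(h_i+h_j-e(Z_i,\alpha_i)-e(Z_j,\alpha_j)\big)^{-1}f_{ij}\,\varphi_i\otimes\varphi_j\Big\rangle,
$$
with the inverse taken on $(\varphi_i\otimes\varphi_j)^\perp$ in $L^2_{\alpha_i}\otimes L^2_{\alpha_j}$. This is London's coefficient, and it depends only on $(Z_i,\alpha_i)$ and $(Z_j,\alpha_j)$. ∎

## 6. Proof of the Theorem

Let $\chi(z)=1-\eta(2|z|/R)$. This function equals $1$ for $|z|\le R/8$, vanishes outside $\Omega_a$, and satisfies $|\nabla\chi|=O(R^{-1})$.

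### Part (a)

By (4), $\lambda_c=E_c+O(R^{-1})$ for each of the finitely many channels. So for large $R$ the smallest $\lambda_c$ belongs to a minimal channel $c$.

Take $u$ from Lemma 3 for this channel. Then $\|\chi u\|\ge\frac12$ for large $R$, and $\||\nabla\chi|u\|=O(R^{-4})$. Apply (5), then (6) with $v=\chi u$, and then (3):
$$
\lambda_c\le E(y)\le\lambda_c+\frac{\||\nabla\chi|u\|^2}{\|\chi u\|^2}=\lambda_c+O(R^{-8}).
$$
Thus $E(y)=\min_{c\text{ minimal}}\lambda_c+O(R^{-8})$, and (7) gives (1). ∎

### Part (b)

Let $c=(a,\alpha)$ be minimal and not neutral.

*Each $e(Z_i,\alpha_i)$ is an eigenvalue.* Suppose this fails for some $i$. Then $e(Z_i,\alpha_i)$ lies in the essential spectrum. By (Z), we have $|A_i|>Z_i$ and $e(Z_i,\alpha_i)=e(Z_i,\beta_i)$, where $\beta_i$ is a constituent of $\alpha_i$ restricted to $S(A_i\setminus\{k\})$ for some $k\in A_i$.

Since the total charge is zero, there is a $j$ with $|A_j|<Z_j$. Move $k$ from $A_i$ to $A_j$ and call the new decomposition $b$. Replacing $\alpha_i$ by $\beta_i$ in $\alpha$ gives an irreducible representation of $S(a)\cap S(b)$. It occurs in $\sigma$, and hence in some irreducible constituent $\beta$ of $\sigma|_{S(b)}$.

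The factors of $\beta$ are $\beta_i$, the $\alpha_m$ with $m\ne i,j$, and a representation $\beta_j$ whose restriction contains $\alpha_j$. Since $|A_j|+1\le Z_j$, (Z) gives $e(Z_j,\beta_j)<e(Z_j,\alpha_j)$. Thus $E_{(b,\beta)}<E_c=E_\infty$, a contradiction.

*The Coulomb attraction.* Taking the product of these eigenvectors, we obtain a normalized $\varphi\in L^2_\alpha$ with $H_a\varphi=E_\infty\varphi$.

The charges $q_m=Z_m-|A_m|$ sum to zero and do not all vanish, so two of them have opposite signs. Place those two nuclei at distance $1$. Place the others so far from them and from one another that the resulting configuration $y^0$ has minimal distance $1$ and
$$
Q:=\sum_{i<j}\frac{q_iq_j}{|y^0_i-y^0_j|}<0 .
$$
For $y=Ry^0$, the functions $RV_a$ are uniformly bounded by (4), and they converge pointwise in $z$ to $Q$ as $R\to\infty$. Apply (6) with $v=\chi\varphi$, then (3), and then dominated convergence:
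$$
R\,W(Ry^0)\le\frac{R\,\||\nabla\chi|\varphi\|^2+\int RV_a\,\chi^2|\varphi|^2\,dz}{\|\chi\varphi\|^2}\longrightarrow Q<0 .
$$
This proves (b). ∎
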